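\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Sp}{\mathrm{Sp}}

\title{Positive Entropy of Generic Left-Invariant Geodesic Flows and Polynomial Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the geodesic flows of left-invariant metrics on a compact connected Lie group. We prove that an open and dense set of these metrics has positive topological entropy if and only if the semisimple rank of the group is at least two. Positive entropy is also generic for the Euler equations of every real semisimple Lie algebra of dimension greater than six, and for polynomial Hamiltonians of any fixed degree $d\geq3$ with an elliptic equilibrium and at least three degrees of freedom. These families are finite dimensional, so local perturbations are not available. We tune the frequencies of an equilibrium to a resonance of high order, show that the resonant coefficients do not vanish, and reduce the problem to a rapidly forced system of pendulums.
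\end{abstract}

\section{Introduction}

A left-invariant Riemannian metric on a connected Lie group $G$ is given by a positive definite quadratic form $H$ on the dual $\g^*$ of its Lie algebra. The geodesic flow projects onto the Euler equations, which are Hamiltonian on every coadjoint orbit \cite{Arnold}. For $G=SO(3)$ they describe the free rigid body and are integrable. Manakov \cite{Manakov} and Mishchenko and Fomenko \cite{MF} found special families of integrable metrics on $SO(n)$ and on the other semisimple groups. Much less is known about the remaining metrics. Necessary conditions for integrability on $\so(4)$ were obtained by Veselov \cite{Veselov} and by Faye \cite{Faye}. Algebraic integrability of diagonal metrics was studied by Adler and van Moerbeke \cite{AvM} for $SO(4)$ and by Haine \cite{Haine} for $SO(n)$. On nilpotent groups, metrics of positive topological entropy were constructed by Butler \cite{Butler} and by Butler and Gelfreich \cite{BG}, who ask which left-invariant geodesic flows on a compact nilmanifold have zero entropy.

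These works deal with particular algebras or particular metrics. They leave open whether a typical left-invariant metric on a given group is chaotic. To our knowledge the answer was not known even for $SU(3)$.

Generic chaos is well understood when the perturbation ranges over a function space. Zehnder \cite{Zehnder} found transversal homoclinic points near generic elliptic points of area preserving maps. Contreras \cite{Contreras} proved that a $C^2$ generic Riemannian metric has positive entropy. Homoclinic orbits near elliptic equilibria of analytic Hamiltonians are constructed in the recent work of Fayad, Paradela, Saprykina and Seara \cite{FPSS}. Arguments of this kind add to the system a term adapted to a given resonance or a given orbit. Such terms cannot be found among quadratic forms, or among polynomials of a fixed degree.

Our first result settles the question for compact groups.

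\begin{theorem}\label{th:compact}
Let $G$ be a compact connected Lie group. If $[\g,\g]$ has rank at least two, then the geodesic flow has positive topological entropy for an open and dense set of left-invariant metrics. Otherwise the entropy is zero for all left-invariant metrics.
\end{theorem}

Except when $[\g,\g]=\so(4)$, the first claim follows from a statement about arbitrary Lie algebras.

\begin{theorem}\label{th:orbit}
Assume that $\g^*$ contains a closed coadjoint orbit of dimension at least six, which has codimension at least two in its linear span. Then for an open and dense set of positive definite quadratic forms $H$ the Euler flow on $\{H=1\}$ has positive topological entropy. The assumption holds for
\begin{enumerate}
\item every real semisimple Lie algebra of dimension greater than six,
\item every nilpotent Lie algebra with a coadjoint orbit of dimension at least six which is not an affine subspace.
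\end{enumerate}
\end{theorem}

In the second case the metrics of zero entropy on any compact quotient form a nowhere dense set, which is a partial answer to the question of \cite{BG}. We also obtain a finite dimensional counterpart of Zehnder's theorem.

\begin{theorem}\label{th:poly}
Let $n\geq3$ and $d\geq3$. Consider the real polynomial Hamiltonians of degree at most $d$ on $\R^{2n}$ for which the origin is an equilibrium with simple, purely imaginary eigenvalues. For every neighborhood $U$ of the origin, an open and dense set of them has a compact invariant set of positive topological entropy in $U$. For a residual set of them such invariant sets accumulate at the origin.
\end{theorem}

Theorems \ref{th:orbit} and \ref{th:poly} both come from one local result (for its formulation see Theorem \ref{th:main}). The general scheme is classical \cite{AKN,Zehnder}. One moves the frequencies of an elliptic equilibrium to a resonance, rescales the normal form to a system of pendulums, and applies the Melnikov method. Two obstacles have to be overcome.

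The first is that density requires resonances of unbounded order, while the number of parameters is fixed. The resonant coefficients cannot be prescribed, so we have to prove that they are not zero. As in P\'erez-Marco \cite{PM}, we use their polynomial dependence on the parameters to pass to complex Hamiltonians. We show that all our families degenerate to one complex cubic model. In this model every resonant coefficient that we need is a nonzero multiple of a term of a positive recursion.

The second is that the remainder of the normal form acts on the pendulums as a rapid periodic forcing. Their energy is then not conserved, and orbits can drift away from the horseshoe. We prevent the drift by a variational choice of the passage times, in the spirit of Bessi \cite{Bessi} and of Bolotin and Treschev \cite{BT}. No exponentially small quantity has to be estimated.

Section \ref{sec:prelim} collects the notation and the standard facts. Sections \ref{sec:res} and \ref{sec:twist} deal with the resonant coefficients and the twist. In Section \ref{sec:melnikov} we find a transversal homoclinic orbit of the pendulums, and in Section \ref{sec:forcing} we show that the entropy survives the forcing. The algebra $\so(4)$ is treated in Section \ref{sec:so4}. The proofs of the theorems are completed in Section \ref{sec:main}.

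\section{Preliminaries}\label{sec:prelim}

\subsection{Entropy and the Euler Equations}\label{sec:euler}

All functions are $C^\infty$ unless stated otherwise, and entropy means topological entropy. Entropy does not increase when we pass to a factor, and it is not changed by a finite covering. Its positivity is preserved by a time change with a continuous positive speed on a compact set.

\begin{definition}
A Hamiltonian $H$ is \emph{chaotic} in an open set $U$ if some energy level contains a compact invariant subset of $U$ with positive entropy. It is \emph{robustly chaotic} in $U$ if the same is true for all Hamiltonians that are sufficiently $C^2$ close to $H$ on some compact subset of $U$.
\end{definition}

Let $H$ be a positive definite quadratic form on $\g^*$. The Euler flows on different ellipsoids $\{H=c\}$ are conjugate up to a constant change of time. Hence if the restriction of $H$ to one coadjoint orbit is robustly chaotic, then the Euler flow on $\{H=1\}$ has positive entropy, and so do the Euler flows of all nearby forms. The Euler flow is a factor of the geodesic flow on any compact quotient $\Gamma\backslash G$ with $\Gamma$ discrete. If $G$ is compact, the geodesic flow on $G$ is a compact group extension of the Euler flow, and the two entropies are equal \cite{Bowen}.

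\subsection{The Resonant Normal Form}

Let $n=m+1$. On $\R^{2n}$ we use the coordinates
\[
z_j=\sqrt{I_j}\,e^{i\theta_j},\qquad x_j=\sqrt{2I_j}\cos\theta_j,\qquad j=0,\dots,m,
\]
with the symplectic form $\sum dI_j\wedge d\theta_j$. Let $H=\omega\cdot I+O(|z|^3)$. A monomial $z^\alpha\bar z^\beta$ is resonant if $(\alpha-\beta)\cdot\omega=0$. The Birkhoff procedure \cite{AKN} removes the other monomials degree by degree. At each degree it applies the time one map of a homogeneous polynomial, which we make unique by requiring that it has no resonant monomials. We need the following facts.

\begin{itemize}
\item[(N1)] The procedure makes sense for complex coefficients. Give the weight $d-2$ to each Taylor coefficient of $H$ of degree $d\geq3$. Then a coefficient of degree $N$ of the normal form is a polynomial in these coefficients, homogeneous of weight $N-2$.
\item[(N2)] Let $H_\delta$ be a smooth family with quadratic parts $(\omega+\delta)\cdot I$. For each $M$, the monomials of degree less than $M$ which are not resonant for $\omega$ can be removed for all small $\delta$, smoothly in $\delta$.
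\item[(N3)] If $k\cdot\omega\neq0$ for $0<|k|_1\leq4$, then the quartic part of the normal form is $\frac12\mathcal T(I,I)$, where $\mathcal T$ is a symmetric bilinear form. If $H-\omega\cdot I$ is a real cubic form with Fourier coefficients $h_k(I)$, then
\begin{equation}\label{eq:second}
\mathcal T(I,I)=-\sum_k\frac{k\cdot\partial_I|h_k|^2}{k\cdot\omega}.
\end{equation}
\end{itemize}

In the setting of (N3) we define the $m\times m$ \emph{twist matrix}
\[
B_{ij}=\mathcal T(f_i,f_j),\qquad f_j=e_j-\frac{\omega_j}{\omega_0}e_0,\qquad i,j=1,\dots,m.
\]

\begin{definition}
A symmetric matrix $B$ of size $m\geq2$ is \emph{regular} if all its principal minors are nonzero and $(B^{-1})_{12}\neq0$.
\end{definition}

Regularity means that $\Delta(B)\neq0$, where the homogeneous polynomial $\Delta$ is the product of the principal minors and of one cofactor.

\begin{definition}
A vector $\omega$ is \emph{admissible} if $\omega_0\neq0$ and $\omega_j=(p_j/q_j)\omega_0$ for $j=1,\dots,m$, where the $q_j\geq5$ are distinct primes and $p_j$ is an integer not divisible by $q_j$.
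\end{definition}

Admissible vectors are dense in $\R^n$. If $\omega$ is admissible and $k\cdot\omega=0$ with $k\in\Z^n$, then clearing denominators shows that $q_j$ divides $k_j$. So the resonance lattice has the basis
\[
k^j=q_je_j-p_je_0=q_jf_j,\qquad j=1,\dots,m,
\]
and (N3) applies. We write $I^{|k|/2}=\prod_j I_j^{|k_j|/2}$. The \emph{resonant coefficient} $c_j$ is the coefficient of the monomial $I^{|k^j|/2}e^{ik^j\cdot\theta}$ in the normal form.

\subsection{Homoclinic Orbits and Normal Hyperbolicity}

\begin{definition}
An autonomous Hamiltonian has \emph{property} (H) if it has a periodic orbit $\gamma$ such that, within its energy level, $\gamma$ is hyperbolic and has a transversal homoclinic orbit, and such that the derivative of the period with respect to the energy is not zero at $\gamma$.
\end{definition}

This property persists when the vector field and its first integral are perturbed in $C^1$. By the $\lambda$-lemma, a cycle of transversal heteroclinic orbits between hyperbolic periodic orbits gives a transversal homoclinic orbit. By the Birkhoff--Smale theorem it then gives positive entropy \cite{KH}.

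\begin{theorem}[Fenichel \cite{Fenichel}]\label{th:fenichel}
Let $X_\varepsilon$ be a smooth family of vector fields and let $\Lambda$ be a compact invariant manifold of $X_0$, possibly with boundary. Assume that vectors tangent to $\Lambda$ grow at most polynomially in both time directions. Assume also that $T\Lambda$ has an invariant complement which splits into a uniformly exponentially contracted and a uniformly exponentially expanded part. Then for every finite $k$ and small $\varepsilon$ the manifold $\Lambda$ continues to a locally invariant normally hyperbolic manifold, which is invariant if $\Lambda$ has no boundary. This manifold and its strong stable and unstable fibers are $C^k$ jointly in the base point and in $\varepsilon$.
\end{theorem}

\section{From Bessel Series to the Resonant Coefficients}\label{sec:res}

In this section we show that one type of cubic term excites all the resonances which we need.

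\begin{proposition}\label{prop:res}
Let $\omega$ be admissible and let $1\leq j\leq m$. There are complex linear forms $\sigma,\ell$ such that $c_j\neq0$ for the Hamiltonian $\omega\cdot I+\sigma^2\ell$.
\end{proposition}

The monomial defining $c_j$ is $z_j^{q_j}\bar z_0^{\,p_j}$ or $z_j^{q_j}z_0^{|p_j|}$, according to the sign of $p_j$. We write it as $u_1^pu_2^q$, where $1\leq p<q$ are coprime, and put
\[
\rho=p/q\in(0,1),\qquad N=p+q.
\]
Choose constant multiples $v_1,v_2$ of the conjugate variables so that $\dot u_i=\partial H/\partial v_i$. The part of $\omega\cdot I$ which involves these variables is $\lambda(u_1v_1-\rho u_2v_2)$ with $\lambda\neq0$. We take $\sigma=u_1+u_2$ and $\ell=\lambda(u_1+v_2)$. The other degrees of freedom decouple, and after division by $\lambda$ we are left with
\begin{equation}\label{eq:model}
H=v\cdot X(u)+f(u),\qquad X(u)=(u_1,\,-\rho u_2+\sigma^2),\qquad f(u)=u_1\sigma^2.
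\end{equation}
With $(a)_k=a(a+1)\cdots(a+k-1)$ we introduce the Bessel series
\[
w_\pm(y)=\sum_{k\geq0}\frac{y^k}{k!\,(1\pm\rho)_k}.
\]
All their coefficients are positive, since $\rho<1$.

\begin{lemma}\label{lem:bessel}
The coefficient of $u_1^pu_2^q$ in the normal form of \eqref{eq:model} is a nonzero multiple of the coefficient of $y^{p-1}$ in $(w_-/w_+)^q$.
\end{lemma}

\begin{proof}
Functions which are affine in $v$ are closed under Poisson brackets, so all the polynomials of the Birkhoff procedure are affine in $v$. The normalization up to degree $N$ therefore has the form
\[
u=\Phi(U),\qquad v=D\Phi(U)^{-T}(V+\nabla F(U)),
\]
with $\Phi$ tangent to the identity and $F=O(|U|^3)$. It transforms $H$ into
\[
(V+\nabla F)\cdot(\Phi^*X)+f\circ\Phi.
\]
A monomial $V_iU^k$ is resonant only if $k-e_i\in\Z(p,q)$, which is impossible for $2\leq|k|_1\leq N$. Hence $\Phi^*X$ agrees up to degree $N-1$ with the linear field
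\[
\mathcal D=U_1\partial_{U_1}-\rho U_2\partial_{U_2},
\]
and this determines $\Phi$ up to degree $N-1$. The monomial $U_1^pU_2^q$ does not occur in any series of the form $\mathcal DF$. So the required coefficient is that of $U_1^pU_2^q$ in $f\circ\Phi$. We may compute it with any linearization of $X$ which is tangent to the identity.

Put $u_1=U_1$ and $y=-(1+\rho)U_1$. Along $X$ the function $\sigma$ satisfies the Riccati equation
\begin{equation}\label{eq:riccati}
\mathcal D\sigma=-\rho\sigma+\sigma^2-y.
\end{equation}
The substitution $\sigma=-\mathcal D\log w$ turns it into $\mathcal D^2w+\rho\mathcal Dw=yw$, which is solved by
\[
w=w_+(y)+\rho^{-1}U_2\,w_-(y).
\]
For this solution $\sigma=U_1+U_2+O(|U|^2)$, so it defines a linearization tangent to the identity.

Let $[\,\cdot\,]$ denote the coefficient of $y^pU_2^q$. For every series $g$ we have $[\mathcal D(yg)]=0$, that is $[y\mathcal Dg]=-[yg]$. By \eqref{eq:riccati},
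\[
[y\sigma^2]=[y\mathcal D\sigma]+\rho[y\sigma]=(\rho-1)[y\sigma]=(\rho-1)[y\log w].
\]
The coefficient of $U_2^q$ in $\log w$ is $(-1)^{q-1}q^{-1}\rho^{-q}(w_-/w_+)^q$. Since $f=-y\sigma^2/(1+\rho)$, the claim follows.
\end{proof}

The coefficients of $(w_-/w_+)^q$ are controlled by a change of variable.

\begin{lemma}\label{lem:positive}
The coefficient of $y^{p-1}$ in $(w_-/w_+)^q$ is positive.
\end{lemma}

\begin{proof}
Let $Y=y(w_+/w_-)^{1/\rho}$, and let $y=\sum_{k\geq1}y_kY^k$, $y_1=1$, be the inverse series. Since $Y^{-p}=y^{-p}(w_-/w_+)^q$, our coefficient equals
\[
\operatorname{Res}\,Y^{-p}dy=p\,y_p.
\]
Let $D=y\,d/dy$. The functions $a=w_+$ and $b=y^{-\rho}w_-$ solve $D^2w+\rho Dw=yw$. Their Wronskian is therefore $bDa-aDb=\rho y^{-\rho}$. Since $a/b=Y^\rho$, we obtain $D\log Y=1/(w_+w_-)$, that is
\[
Y\frac{dy}{dY}=y\,w_+(y)w_-(y)=y+\sum_{l\geq1}\pi_ly^{l+1},\qquad\pi_l>0.
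\]
Thus $(k-1)y_k$ is the coefficient of $Y^k$ in $\sum_l\pi_ly^{l+1}$. For $k\geq2$ this is a nonzero polynomial in $y_1,\dots,y_{k-1}$ with nonnegative coefficients. By induction all $y_k$ are positive.
\end{proof}

Lemmas \ref{lem:bessel} and \ref{lem:positive} prove Proposition \ref{prop:res}.

\section{Twist and the Choice of Parameters}\label{sec:twist}

From now on $m\geq2$. A cubic term of the same type also produces a regular twist.

\begin{lemma}\label{lem:twist}
For $H=\omega\cdot I+(x_1+\dots+x_m)^2x_0$ the quantity $\Delta(B)$ is a rational function of $\omega$ which is not identically zero.
\end{lemma}

\begin{proof}
Let $\sigma=x_1+\dots+x_m$, and let $s_l(I)$, $l\in\Z^m$, be the Fourier coefficients of $\sigma^2$. With $\omega'=(\omega_1,\dots,\omega_m)$, formula \eqref{eq:second} gives
\[
\mathcal T(I,I)=-\sum_{\pm,\,l}\frac{\pm|s_l|^2+I_0\,l\cdot\partial_I|s_l|^2}{2(\pm\omega_0+l\cdot\omega')}.
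\]
Let $\omega_0\to\infty$ with $\omega'$ fixed. The terms with $I_0$ cancel in the limit of $\omega_0\mathcal T$, and
\[
-\omega_0\mathcal T(I,I)\to\sum_l|s_l|^2=\langle\sigma^4\rangle=3\Big(\sum_{j=1}^mI_j\Big)^2-\frac32\sum_{j=1}^mI_j^2,
\]
where the brackets denote the average over the angles. Also $f_j\to e_j$. Hence $-\frac23\omega_0B\to2\mathbf J-\mathrm{Id}$, where all entries of $\mathbf J$ are equal to one. The principal minors of size $r$ of this matrix are $(-1)^{r-1}(2r-1)$, and its inverse is $\frac2{2m-1}\mathbf J-\mathrm{Id}$. So it is regular.
\end{proof}

We now introduce the family to which all our applications reduce. Let $H_0$, $\xi=(\xi_1,\dots,\xi_{2n})$ and $Q$ be functions defined near the origin of $\R^{2n}$ and vanishing there. We make the following assumptions.
\begin{itemize}
\item[(A1)] The origin is an equilibrium of $H_0$, and a linear symplectic change of variables brings the quadratic part of $H_0$ to the form $\omega^0\cdot I$.
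\item[(A2)] The functions $\xi_i$ form a system of local coordinates, not necessarily symplectic.
\item[(A3)] $dQ(0)=0$, and the quadratic part $Q_2$ of $Q$ is not zero.
\end{itemize}
For a symmetric matrix $S$ and a vector $b$ we put
\begin{equation}\label{eq:family}
H_{S,b}=H_0+\xi\cdot S\xi+(b\cdot\xi)\,Q.
\end{equation}
For $g\in\Sp(2n,\R)$ and $\omega\in\R^n$ there is a unique $S=S(g,\omega)$ for which
\[
H^{g,\omega,b}:=H_{S(g,\omega),b}\circ g
\]
has the quadratic part $\omega\cdot I$. The matrix $S(g,\omega)$ is polynomial in $(g,\omega)$, and by (A1) it vanishes at some point $(g^0,\omega^0)$.

\begin{lemma}\label{lem:degeneration}
Fix $\omega$. Let $\Psi$ be a polynomial in the Taylor coefficients of degree at least three, homogeneous of weight $w$. Assume that $\Psi(\omega\cdot I+\sigma^2\ell)\neq0$ for some complex linear forms $\sigma,\ell$. Then $\Psi(H^{g,\omega,b})\neq0$ for an open and dense set of $(g,b)\in\Sp(2n,\R)\times\R^{2n}$.
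\end{lemma}

\begin{proof}
The function $\Psi(H^{g,\omega,b})$ is analytic on a connected manifold, so it is enough to show that it is not identically zero. Suppose that it is.

The Taylor coefficients of $H^{g,\omega,b}$ are affine in $b$. The part of the cubic term which is linear in $b$ is $(Q_2\circ g)\ell$, where $\ell$ runs over all real linear forms as $b$ varies. A monomial of weight $w$ has at most $w$ factors, with equality only if all of them are cubic coefficients. So the part of degree $w$ in $b$ gives
\begin{equation}\label{eq:top}
\Psi\big(\omega\cdot I+(Q_2\circ g)\ell\big)=0.
\end{equation}
Since $\Sp(2n,\R)$ is Zariski dense in $\Sp(2n,\C)$, this also holds for complex $g$ and $\ell$.

Choose a symplectic basis whose first vector $a$ satisfies $Q_2(a)\neq0$. Let $g_t$ multiply $a$ by $t$, multiply the conjugate vector by $t^{-1}$, and fix the other vectors of the basis. As $t\to\infty$, the form $t^{-2}Q_2\circ g_t$ converges to the square of a nonzero complex linear form. The factor $t^{-2}$ can be absorbed into $\ell$, and $\Sp(2n,\C)$ acts transitively on nonzero linear forms. Hence \eqref{eq:top} implies $\Psi(\omega\cdot I+\sigma^2\ell)=0$ for all $\sigma,\ell$, contrary to the assumption.
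\end{proof}

\begin{proposition}\label{prop:choice}
Arbitrarily close to $(g^0,\omega^0,0)$ there is a point $(g,\omega,b)$ such that $\omega$ is admissible, and such that $H^{g,\omega,b}$ has a regular twist matrix and nonzero resonant coefficients $c_1,\dots,c_m$.
\end{proposition}

\begin{proof}
Choose an admissible $\omega$ close to $\omega^0$ at which the rational function of Lemma \ref{lem:twist} is not zero. By (N1), Proposition \ref{prop:res} and this choice, Lemma \ref{lem:degeneration} applies to each of $c_1,\dots,c_m$ and to $\Delta(B)$. We take $(g,b)$ in the intersection of the resulting open and dense sets.
\end{proof}

\section{Melnikov Method and Normal Hyperbolicity for Coupled Pendulums}\label{sec:melnikov}

In Section \ref{sec:main} the normal form will be rescaled to
\begin{equation}\label{eq:pendulums}
K(\varphi,P)=\frac12P\cdot BP+\sum_{j=1}^ma_j\cos\varphi_j,\qquad(\varphi,P)\in(\R/2\pi\Z)^m\times\R^m.
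\end{equation}
We shall be free to choose the amplitudes $a_j$, but not the matrix $B$, which may be indefinite.

\begin{proposition}\label{prop:pendulums}
If $B$ is regular, then there are nonzero $a_1,\dots,a_m$ for which $K$, and its lift to any finite cover of the torus, has property {\rm(H)}.
\end{proposition}

\begin{proof}
Write $P=(P',P_m)$ and $\varphi=(\varphi',\varphi_m)$. Put
\[
\ell=(B_{jm}/B_{mm})_{j<m},\qquad p=P_m+\ell\cdot P',\qquad a_m=1/B_{mm}.
\]
Then
\[
K=F+\frac12P'\cdot B'P'+\sum_{j<m}a_j\cos\varphi_j,\qquad F=\frac12B_{mm}p^2+\frac{\cos\varphi_m}{B_{mm}},
\]
where $B'$ is the Schur complement of $B_{mm}$. The principal minors of $B'$ are principal minors of $B$ divided by $B_{mm}$, and $(B')^{-1}$ is the upper left block of $B^{-1}$. So $B'$ is regular if $m>2$. If $m=2$, then $B'$ and $\ell$ are nonzero numbers. We use induction on $m$.

Let $m=2$ and $a_1=\varepsilon$. For $\varepsilon=0$ the quantity $\Omega=B'P_1$ is constant, and
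\[
\ddot\varphi_2=\sin\varphi_2,\qquad\dot\varphi_1=\ell\dot\varphi_2+\Omega.
\]
For each $\Omega\neq0$ we have a hyperbolic periodic orbit in $\{\varphi_2=p=0\}$. Its period is $2\pi/|\Omega|$ and its energy is $1/B_{22}+\Omega^2/(2B')$, so the derivative of the period is not zero. Its homoclinic orbits include
\[
\varphi_2=\phi(t):=4\arctan e^t,\qquad\varphi_1=\alpha+\ell\phi(t)+\Omega t,\qquad\alpha\in\R/2\pi\Z.
\]
Near these orbits, $(\varphi_1,F)$ are coordinates on the section $\{\varphi_2=\pi\}$ of the energy level. For $\varepsilon\neq0$ we have $\dot F=\varepsilon\ell\dot\varphi_2\sin\varphi_1$, and $dF$ vanishes on the unperturbed periodic orbit. By the Melnikov formula \cite{Robinson}, the unstable and stable manifolds cut the section in two graphs whose $F$ coordinates differ by $\varepsilon\mathcal M(\alpha)+o(\varepsilon)$ in $C^1$, where
\[
\mathcal M(\alpha)=\ell\,\operatorname{Im}\Big(e^{i\alpha}\int_{-\infty}^\infty\dot\phi(t)e^{i\ell\phi(t)}e^{i\Omega t}dt\Big).
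\]
The integral is the Fourier transform of a nonzero integrable function, so it is nonzero for some $\Omega\neq0$. For this $\Omega$ the function $\mathcal M$ has simple zeros, and (H) holds for small $\varepsilon\neq0$.

Let $m>2$. By induction there is $V=\sum_{j<m}a_j'\cos\varphi_j$, with all $a'_j\neq0$, such that $K'=\frac12P'\cdot B'P'+V$ has property (H). Put $a_j=\varepsilon^2a_j'$ for $j<m$. Near $\varphi_m=0$ the pairs $(\varphi_m,p)$ and $(\psi,P')$, with $\psi=\varphi'-\ell\varphi_m$, are symplectic coordinates. For $\varepsilon=0$ the manifold $\{\varphi_m=p=0,\ |P'|\leq1\}$ satisfies the assumptions of Theorem \ref{th:fenichel}. It continues to a graph over $(\psi,P')$ on which $(\varphi_m,p)=O(\varepsilon^2)$ in $C^2$. On this graph
\[
\dot\psi=B'P',\qquad\dot P'=-\varepsilon^2\nabla V(\psi+\ell\varphi_m).
\]
In the variables $(\psi,P'/\varepsilon)$ and the time $\varepsilon t$, this vector field converges in $C^1$ on compact sets to that of $K'$. Its first integral $\varepsilon^{-2}(K-1/B_{mm})$ converges to $K'$ in the same sense. So for small $\varepsilon>0$ property (H) holds inside the graph. The normal directions are hyperbolic, and the full stable and unstable manifolds of the periodic orbit are obtained by adding the strong fibers. Hence the orbit is hyperbolic, and its homoclinic orbit is transversal, in the whole energy level of $K$.

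In a finite cover the periodic orbit has finitely many lifts, whose periods are integer multiples of the original one. Each lift has a transversal connection to some lift. These connections contain a cycle, which gives (H).
\end{proof}

\section{Persistence of Entropy under Rapid Forcing}\label{sec:forcing}

\begin{proposition}\label{prop:forcing}
Let $K(\varphi,P)$ be a Hamiltonian with property {\rm(H)} on the cotangent bundle of a torus. There are a compact domain $W$ and a number $\eta>0$ with the following property. If $R(\varphi,P,t)$ has a period $h\in(0,1]$ in $t$ and $\|R\|_{C^2(W\times\R)}<\eta$, then the flow of $K+R$ has a compact invariant set of positive entropy in $W\times\R/h\Z$.
\end{proposition}

It is important that $\eta$ does not depend on $h$. We first describe the unperturbed dynamics.

We may assume that $K=0$ on the periodic orbit $\gamma$. Near a point of $\gamma$ choose flow box coordinates $(x,y,\vartheta,e)$, in which $K=e$ and $dP\wedge d\varphi=dy\wedge dx+de\wedge d\vartheta$. On a small ball $\Sigma\subset\{\vartheta=0\}$ we have
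\begin{equation}\label{eq:primitive}
P\cdot d\varphi=y\cdot dx+d\chi
\end{equation}
for some function $\chi$. Let $f_e(x,y)$ be the return map to $\Sigma$ on the level $e$, and let $T(e)$ be the period of the continuation of $\gamma$. The stable and unstable spaces of $Df_0(0)$ are Lagrangian, so we can take them as the $x$ space and the $y$ space. We use adapted norms on them, the maximum norm on the product, and the ball $D=\{|x|\leq r,\ |y|\leq r\}$.

Take $r$ so small that the homoclinic orbit leaves a closed neighborhood $\mathcal N$ of the tube swept by $D$ in one return, for all small $|e|$. Choose two points of the homoclinic orbit in the interior of $D$, one on the local unstable and one on the local stable manifold. Let $g_e$ be the map defined by the flow from a neighborhood of the first point to a neighborhood of the second.

A \emph{passage of type $0$} is an orbit segment made of $2N$ returns in $D$. A \emph{passage of type $1$} is made of $N$ returns in $D$, one application of $g_e$, and $N$ more returns in $D$. We write $(x,y)$ for the initial and $(x',y')$ for the final coordinates of a passage. The next lemma is a form of Shilnikov's boundary value problem \cite{Shilnikov}. Its proof is recalled in the Appendix.

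\begin{lemma}\label{lem:passage}
Let $r$, and then $e_0$, be sufficiently small. For all large $N$ and for each type there is a $C^1$ family of passages, parameterized by $(x,y')\in D$ and $|e|\leq e_0$, such that
\begin{enumerate}
\item $(x',y)\in\frac12D$, the derivative of $(x',y)$ with respect to $(x,y')$ has norm at most $\frac14$, and its derivative with respect to $e$ is bounded uniformly in $N$,
\item the duration is $2NT(e)+O(1)$ in $C^1$, uniformly in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:forcing}]
We assume that $T'>0$ on $[-e_0,e_0]$. If $T'<0$, the two ends of the interval $\mathcal J$ below are interchanged and the maximum is replaced by a minimum. We also take $e_0$ so small that $\max T<2\min T$.

\emph{Step 1. Passages with prescribed times.} Let
\[
\mathcal J=[2NT(-e_0/2),\,2NT(e_0/2)].
\]
By Lemma \ref{lem:passage}, for large $N$ we can replace the parameter $e$ by the duration, taken in $\mathcal J$. Then $\partial e/\partial(x,y')=O(1/N)$. If the duration is within distance one of the right or the left end of $\mathcal J$, then $e=e_0/2+O(1/N)$ or $e=-e_0/2+O(1/N)$ respectively. We fix $N$ large, with $|\mathcal J|>2$, and let $W$ be a compact neighborhood of all these passages.

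For small $\eta$ the maps of $\Sigma\times\R$ defined by the flow of $K+R$ along the passages are uniformly $C^1$ close to the unperturbed ones. For each $t$ the functions $x$, $y$ and $E=K+R$ are coordinates on $\Sigma$. The implicit function theorem gives, for each type, a $C^1$ family of passages of $K+R$. It is parameterized by $(x,y')\in D$ and by the initial and final times $t,t'$, with $t'-t\in\mathcal J$. It has the following properties.
\begin{itemize}
\item[(P1)] For fixed $t,t'$ the map $(x,y')\mapsto(x',y)$ sends $D$ into $D$ and has Lipschitz constant at most $\frac12$.
\item[(P2)] The final value $E'$ of $E$ is positive if $t'-t$ is within distance one of the right end of $\mathcal J$, and negative if it is within distance one of the left end.
\item[(P3)] Adding $h$ to both $t$ and $t'$ only translates the passage in time.
\end{itemize}

\emph{Step 2. An orbit for every periodic word.} Fix a word of types indexed by $i\in\Z/k\Z$. Take arbitrary times $t_i,t_i'$ with $t_i'-t_i\in\mathcal J$. By (P1) and the contraction principle, there is a unique choice of passages in our families, with these types and times, for which $(x_i',y_i')=(x_{i+1},y_{i+1})$ for all $i$. It depends on the times in a $C^1$ way. Define
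\[
\mathcal A=\sum_i\Big(\int_{i\text{-th passage}}\big(P\cdot d\varphi-(K+R)\,dt\big)-\chi(\text{final point})+\chi(\text{initial point})\Big).
\]
By the first variation formula and \eqref{eq:primitive}, the differential of the $i$-th term is
\[
y_i'\cdot dx_i'-E_i'\,dt_i'-y_i\cdot dx_i+E_i\,dt_i.
\]
The terms with $dx$ cancel in the sum, so
\begin{equation}\label{eq:variation}
d\mathcal A=\sum_i(E_i\,dt_i-E_i'\,dt_i').
\end{equation}

Now impose the constraints $t_{i+1}-t_i'\in h\Z$. The constrained set is not empty, and it is compact modulo the translations in (P3), which preserve $\mathcal A$. So $\mathcal A$ attains a maximum on it.

Suppose that at the maximum $t_i'-t_i$ is the right end of $\mathcal J$. Replacing $t_i'$ by $t_i'-h$ preserves the constraints, and by \eqref{eq:variation} and (P2) it increases $\mathcal A$. This is impossible. The left end is excluded in the same way, by passing to $t_i'+h$. All durations are therefore interior to $\mathcal J$.

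We can thus vary $t_i'$ and $t_{i+1}$ by the same small amount, and \eqref{eq:variation} gives $E_i'=E_{i+1}$. The final point of each passage is then the initial point of the next one in $\Sigma\times\R/h\Z$. The passages form a periodic orbit.

\emph{Step 3. Entropy.} Let $\Lambda$ be the closure of the union of these periodic orbits, over all words. It is compact and invariant. For large $N$ a passage of type $1$ leaves $\mathcal N$ before any passage of type $0$ has ended. Hence the initial points of the two types form disjoint compact sets. On each of them the duration is a continuous function.

Consider two of our orbits, with words of length $k$, started at the beginning of their first passages. Suppose that they stay $\epsilon$ close for the time $k\max\mathcal J+1$, and that their $i$-th passages begin after elapsed times which differ by at most $C\epsilon$. For small $\epsilon$ these passages have the same type and nearly the same duration. Both end on $\Sigma$, which is transversal to the flow, and the orbits are $\epsilon$ close. So the elapsed times at the ends again differ by at most $C\epsilon$, where $C$ depends only on the transversality. By induction the two words are equal. Since $\epsilon$ does not depend on $k$, the entropy on $\Lambda$ is at least $\log2/\max\mathcal J$.
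\end{proof}

\section{The Euler Equations on $\so(4)$}\label{sec:so4}

The coadjoint orbits of $\so(4)$ have dimension at most four, so they need a separate argument. We perturb the separatrices of the Euler top, a classical approach to nonintegrability in rigid body dynamics (see \cite{AKN,Veselov}). Transversality is read off from a linear equation along the separatrix, as in Lerman's study of saddle-center loops \cite{Lerman}.

\begin{proposition}\label{prop:so4}
For a dense set of quadratic forms $H$ on $\so(4)^*$, the restriction of $H$ to some coadjoint orbit is robustly chaotic.
\end{proposition}

\begin{proof}
We use $\so(4)=\so(3)\oplus\so(3)$ and write
\[
H=\tfrac12M\cdot AM+M'\cdot CM+\tfrac12M'\cdot A'M',\qquad M,M'\in\R^3.
\]
We may assume that $A$ is diagonal with entries $a_1<a_2<a_3$. On the orbit $|M|=1$, $M'=\varepsilon\nu$, $|\nu|=1$, the equations are
\[
\dot M=M\times(AM+\varepsilon C^T\nu),\qquad\dot\nu=\nu\times(CM+\varepsilon A'\nu).
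\]
They are smooth on $S^2\times S^2$ also for $\varepsilon=0$. In this limit the first equation has the saddles $\pm e_2$. We fix one heteroclinic solution in each direction,
\[
M(t)=\Big(\frac{\alpha}{\cosh\lambda t},\ \pm\tanh\lambda t,\ \frac{\beta}{\cosh\lambda t}\Big),\qquad\alpha\beta\neq0,\quad\lambda>0.
\]
Let $w=Ce_2$. The linear equation $\dot\nu=\nu\times CM(t)$ preserves scalar products. It has unique solutions $\nu^+,\nu^-$ which tend to $w$ as $t\to+\infty$ and as $t\to-\infty$ respectively. They solve Volterra equations with exponentially decaying kernels, so they are analytic in $C$.

We claim that $\nu^+(0)\times\nu^-(0)$ is not identically zero as a function of $C$. Take $C=we_2^T+\kappa w'e_1^T$, with $w,w'$ orthonormal. For $\kappa=0$ we have $\nu^\pm\equiv w$. After a suitable identification of $w^\perp$ with $\C$, the derivatives $\zeta^\pm=\partial_\kappa\nu^\pm|_{\kappa=0}$ solve
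\[
\dot\zeta=i\tanh(\lambda t)\,\zeta+\frac{\alpha}{\cosh\lambda t},\qquad\zeta^\pm(\pm\infty)=0.
\]
With $s=1+i/\lambda$ this gives
\[
\zeta^-(0)-\zeta^+(0)=\alpha\int_{-\infty}^\infty(\cosh\lambda t)^{-s}dt=\frac{\alpha\sqrt\pi}{\lambda}\,\frac{\Gamma(s/2)}{\Gamma((s+1)/2)}\neq0,
\]
which proves the claim. So for a dense set of $C$ the vectors $\nu^\pm(0)$ are linearly independent for both heteroclinic solutions. We fix such a $C$. In particular $w\neq0$.

For $\varepsilon=0$ the spheres $\{\pm e_2\}\times S^2$ are normally hyperbolic and rotate about $w$. They persist by Theorem \ref{th:fenichel}. On their continuations $M=\pm e_2+O(\varepsilon)$, and hence
\[
\varepsilon^{-1}(H-a_2/2)=\pm\,w\cdot\nu+O(\varepsilon)\quad\text{in }C^1.
\]
For small $\varepsilon>0$ the level $H=a_2/2$ therefore meets them in two periodic orbits close to the equators $w\cdot\nu=0$. These orbits are hyperbolic in the level.

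Consider the section $\{M_2=0\}$ of this level near $M(0)$. It is a graph over $\nu\in S^2$, because $M\cdot AM$ has a nonzero derivative at $M(0)$ along the circle $\{M_2=0,\ |M|=1\}$. By Theorem \ref{th:fenichel}, the unstable manifold of one periodic orbit and the stable manifold of the other cut the section in two closed curves. As $\varepsilon\to0$ they converge in $C^1$ to the great circles orthogonal to $\nu^-(0)$ and to $\nu^+(0)$. Distinct great circles cross transversally. For small $\varepsilon>0$ we obtain transversal heteroclinic orbits in both directions. This cycle gives positive entropy and persists under $C^2$ small perturbations of $H$.
\end{proof}

\section{Rescaling and Main Result}\label{sec:main}

We can now formulate and prove the local result.

\begin{theorem}\label{th:main}
Let $n\geq3$ and let $H_0,\xi,Q$ satisfy {\rm(A1)--(A3)}. For every neighborhood $U$ of the origin there are arbitrarily small $S$ and $b$ for which
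\[
H_0+\xi\cdot S\xi+(b\cdot\xi)\,Q
\]
is robustly chaotic in $U$.
\end{theorem}

\begin{proof}
Fix $(g,\omega,b)$ as in Proposition \ref{prop:choice}, and consider the family $H_\delta=H^{g,\omega+\delta,b}$. It is enough to find robustly chaotic members of this family with $\delta\to0$, whose invariant sets shrink to the origin. The matrix
\[
\widetilde B_{ij}=\mathcal T(k^i,k^j)=q_iq_jB_{ij}
\]
is regular. Let $K$ be the Hamiltonian \eqref{eq:pendulums} with this matrix and with the amplitudes $a_j$ of Proposition \ref{prop:pendulums}. We consider it on the cover $\varphi_j\in\R/2\pi q_j\Z$, and take $W,\eta$ from Proposition \ref{prop:forcing}.

Choose integers $L>\max_j(|p_j|+q_j)$ and $M>8L$. By (N2), in suitable symplectic coordinates
\begin{equation}\label{eq:nf}
H_\delta=Z_\delta(I)+\sum_{l\in\Z^m\setminus\{0\}}c_{l,\delta}(I)\,I^{|k(l)|/2}e^{ik(l)\cdot\theta}+O(|z|^M),\qquad k(l)=\sum_jl_jk^j.
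\end{equation}
The sum is finite, and $Z_\delta$ and $c_{l,\delta}$ are polynomials which depend smoothly on $\delta$. We have $\nabla Z_\delta(0)=\omega+\delta$, $D^2Z_0(0)=\mathcal T$ and $c_{e_j,0}(0)=c_j$.

Let $s>0$ be small and put $\mu=s^L$. Since $c_j\neq0$, we can define actions $I^*$ by
\begin{equation}\label{eq:actions}
I_0^*=s,\qquad2|c_j|\,s^{|p_j|/2}(I_j^*)^{q_j/2}=|a_j|\,\mu^2,\qquad j=1,\dots,m.
\end{equation}
Our choice of $L$ and the bound $q_j\geq5$ give, for $j\geq1$,
\begin{equation}\label{eq:sizes}
(I_j^*)^{q_j/2}=O(\mu^{3/2}),\qquad C^{-1}\mu^{4/5}\leq I_j^*\leq Cs.
\end{equation}
In particular $\mu/I_j^*\to0$ for all $j$, including $j=0$. The implicit function theorem gives $\delta=O(s)$ for which $\nabla Z_\delta(I^*)=\omega$. We use this $\delta$.

Introduce variables $(\varphi,P,t,E)$ by
\[
I=I^*+\mu\sum_jP_jk^j-\frac{\mu^2E}{\omega_0}\,e_0,\qquad\varphi_j=k^j\cdot\theta+\arg(c_j/a_j),\qquad t=\frac{\mu\theta_0}{\omega_0}.
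\]
We take $\varphi_j$ modulo $2\pi q_j$ and $t$ modulo $h=2\pi q_1\cdots q_m\,\mu/|\omega_0|$. Then $(\varphi,t)\mapsto\theta$ is a finite covering, and
\begin{equation}\label{eq:form}
(I-I^*)\cdot d\theta=\mu\,(P\cdot d\varphi-E\,dt).
\end{equation}

We estimate the terms of \eqref{eq:nf} as $s\to0$. All the estimates hold in $C^2$ with respect to $(\varphi,P,t,E)$, for bounded $P$ and $E$. Since $k^j\cdot\omega=0$,
\[
Z_\delta(I)-Z_\delta(I^*)=\mu^2\big(-E+\tfrac12P\cdot\widetilde BP+o(1)\big).
\]
The resonant terms do not depend on $t$, and $I_j/I_j^*\to1$. By \eqref{eq:actions}, the two terms with $l=\pm e_j$ add up to $\mu^2(a_j\cos\varphi_j+o(1))$. By \eqref{eq:sizes}, the terms with $|l|_1\geq2$ are $O(\mu^3)$. In the remainder each derivative in $t$ costs a factor $O(\mu^{-1})$, and the other derivatives cost bounded factors. So the remainder is $O(s^{M/2}\mu^{-2})=o(\mu^2)$. Altogether
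\[
\mu^{-2}\big(H_\delta-Z_\delta(I^*)\big)=-E+K(\varphi,P)+o(1).
\]

Over $W\times\R/h\Z$ the level $H_\delta=Z_\delta(I^*)$ thus contains a graph $E=K+R$, where $\|R\|_{C^2}\to0$ and $h\to0$. By \eqref{eq:form}, the flow on this graph is a time change of the flow of $K+R$, with $\dot t=\mu(1+o(1))>0$. For small $s$, Proposition \ref{prop:forcing} gives a compact invariant set of positive entropy. Its projection is such a set for $H_\delta$, at distance $O(\sqrt s)$ from the origin.

Finally, fix such an $s$. For a Hamiltonian which is sufficiently $C^2$ close to $H_\delta$, the same level still contains a graph with $\|R\|_{C^2}<\eta$. This proves the robustness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poly}]
Let $H_0$ be one of our polynomials, with its constant term dropped. We apply Theorem \ref{th:main} with $\xi$ equal to the linear coordinates and $Q=\xi_1^2$. The perturbation has degree at most three. So the polynomials which are robustly chaotic in $U$ are dense, and they form an open set. The last claim follows by taking for $U$ the balls of radius $1/k$, $k\geq1$.
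\end{proof}

\begin{proof}[Proof of Theorem \ref{th:orbit}]
Let $O$ be the given orbit and let $2n\geq6$ be its dimension. It is a connected embedded submanifold. Let $H$ be a positive definite quadratic form. Since $O$ is closed, $H|_O$ attains its minimum at a point $x_0\neq0$. The differential $dH(x_0)$ vanishes on $T_{x_0}O$ but not on $x_0$. By homogeneity of $O$, the spaces
\[
V_x=\R x+T_xO,\qquad x\in O,
\]
all have dimension $2n+1$. In particular there are linear functions $\xi_1,\dots,\xi_{2n}$ on $\g^*$ which vanish at $x_0$ and restrict to local coordinates on $O$. After adding to $H$ a small positive multiple of $\sum\xi_i^2$, the minimum becomes nondegenerate. By Williamson's theorem, $H_0=H|_O-H(x_0)$ then satisfies (A1) in a Darboux chart.

We need a linear function $Q$ on $\g^*$ which vanishes on $V_{x_0}$ and whose restriction to $O$ has a nonzero Hessian at $x_0$. Suppose that there is none. Then the second derivatives of a local parameterization of $O$ lie in $V_x$ at $x=x_0$. The group acts linearly and transitively, so the same holds at every $x\in O$. The derivatives of the vectors which span $V_x$ thus lie in $V_x$, and hence $V_x$ does not depend on $x$. Then $O$ lies in a linear space of dimension $2n+1$, contrary to the assumption.

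So (A1)--(A3) hold. The perturbation $\xi\cdot S\xi+(b\cdot\xi)Q$ is a quadratic form on $\g^*$. By Theorem \ref{th:main}, the forms which are robustly chaotic on $O$ are dense. Together with Section \ref{sec:euler} this gives the first claim.

Let $\g$ be semisimple and identify $\g^*$ with $\g$. The orbit of a regular semisimple element is closed. Its span is an ideal with a nonzero projection to each simple factor, so it is equal to $\g$. The codimension of the orbit is the rank of $\g\otimes\C$, and its dimension is the number of roots. These are at least two and six respectively, unless the root system is $A_1$ or $A_1\times A_1$. In these two cases $\dim\g\leq6$.

Let $\g$ be nilpotent. The coadjoint action is unipotent, so its orbits are closed. By Engel's theorem there is a nonzero invariant linear function on the span of an orbit $O$. It is constant on $O$, so $O$ lies in an affine hyperplane of its span. If the codimension of $O$ in its span were less than two, then $O$ would be open and closed in this hyperplane, and so it would be an affine subspace.
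\end{proof}

\begin{proof}[Proof of Theorem \ref{th:compact}]
We have $\g=\mathfrak z\oplus\mathfrak s$, where $\mathfrak z$ is the center and $\mathfrak s=[\g,\g]$ is semisimple. The orbits in $\mathfrak s^*$ are coadjoint orbits of $G$. If the rank of $\mathfrak s$ is at least two, then either $\dim\mathfrak s>6$ or $\mathfrak s=\so(4)$. In the first case we apply Theorem \ref{th:orbit} to a regular orbit in $\mathfrak s^*$. In the second we apply Proposition \ref{prop:so4} to $H|_{\mathfrak s^*}$. In both cases the claim follows from Section \ref{sec:euler}.

If the rank is at most one, then the orbits are points or two dimensional spheres. Each ergodic measure of the Euler flow is carried by one orbit, and smooth flows on surfaces have zero entropy. By the variational principle the Euler flow has zero entropy, and by Section \ref{sec:euler} so does the geodesic flow.
\end{proof}

\section{Concluding remarks, future work}

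The proof of Theorem \ref{th:main} uses the particular form of the family only through Proposition \ref{prop:choice}. It applies to any family in which the frequencies can be varied freely, at an admissible resonance with a regular twist matrix and nonzero coefficients $c_j$.

We need at least three degrees of freedom. With two, the system \eqref{eq:pendulums} is a single pendulum, and the splitting of its separatrices is invisible at every order of the normal form. Theorem \ref{th:poly} for $n=2$, and the Euler equations of algebras such as $\so(3,1)$, are therefore not covered.

Our genericity is topological. We do not know whether the metrics of zero entropy form a set of measure zero, or lie in a proper algebraic subset, and the method does not decide the question for an individual metric. It also says nothing about the entropy of the Liouville measure.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:passage}}

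We have $Df_0(0)=\operatorname{diag}(A,A^{-T})$, where the norms of $A$ on the $x$ space and of $A^T$ on the $y$ space are at most $\lambda<1$. Let $w(e)$ be the fixed point of $f_e$, and put $\zeta=(x,y)-w(e)$. An orbit $\zeta_0,\dots,\zeta_k$ in $D$ solves
\[
\zeta^x_{i+1}=A\zeta_i^x+a(\zeta_i,e),\qquad\zeta_i^y=A^T\zeta^y_{i+1}+b(\zeta_i,e),
\]
where $a,b$ vanish for $\zeta=0$. Their derivatives in $\zeta$ are as small as we wish when $r$ and $e_0$ are small.

Prescribe $x_0$ and $y_k$, and fix $\kappa\in(\lambda,1)$. If $e_0$ is small compared with $r$, the right hand sides define a map of the set of sequences in $D$ to itself. It is a contraction, uniformly in $k$, for the norm
\[
\max_i\frac{|\zeta_i|}{\kappa^i+\kappa^{k-i}}.
\]
The derivatives of $a,b$ in $e$ are $O(|\zeta|)$. Differentiating the fixed point equation therefore gives
\begin{equation}\label{eq:decay}
\zeta_i=O(\kappa^i+\kappa^{k-i})
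\end{equation}
in $C^1$ with respect to $(x_0,y_k,e)$. The same equations on the two half lines define the local stable and unstable manifolds $y=\psi^s(x,e)$ and $x=\psi^u(y,e)$. Comparing the solutions we obtain
\begin{equation}\label{eq:limit}
(x_k,y_0)\to\big(\psi^u(y_k,e),\,\psi^s(x_0,e)\big)\quad\text{in }C^1\text{ as }k\to\infty.
\end{equation}
The slopes of these manifolds are small, and they pass through $w(e)=O(e_0)$. With $k=2N$, formula \eqref{eq:limit} gives the first claim for type $0$. The return time at $w(e)$ is $T(e)$, so summing \eqref{eq:decay} gives the second.

For type $1$ we take two segments with $k=N$. The unknowns are the final coordinate $\bar y$ of the first segment and the initial coordinate $\bar x$ of the second. By \eqref{eq:limit}, the condition that $g_e$ joins the segments converges in $C^1$ to
\[
g_e\big(\psi^u(\bar y,e),\bar y\big)=\big(\bar x,\psi^s(\bar x,e)\big).
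\]
This equation does not involve $(x,y')$. Since the homoclinic orbit is transversal, it has a nondegenerate solution for small $|e|$. For large $N$ the implicit function theorem gives $(\bar x,\bar y)$ as a function of $(x,y',e)$, bounded in $C^1$ uniformly in $N$. Both claims then follow from \eqref{eq:decay} and \eqref{eq:limit}, applied to each segment. \qed

\end{document}
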